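\documentclass[11pt,oneside]{amsart}
\usepackage[text={5.58in,8.5in},centering,letterpaper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Ll}{\mathcal L}

\begin{document}

\title{Circle actions and non-isotopic ribbon disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meier and Zupan showed that each generalized square knot $T_{p,q}\#\overline T_{p,q}$ is the boundary of infinitely many non-isotopic fibered, homotopy-ribbon disks in $B^4$ with a common exterior, and that infinitely many of them are ribbon if $q=2$. We give a short proof of this theorem and of their isotopy classification of the disks. Everything is read from the circle action that has $T_{p,q}$ as an orbit. It identifies the ambient manifolds with $B^4$, and it turns the meridian of each disk into a word in $\Z_p*\Z_q$ that determines the disk.
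\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A slice disk in $B^4$ has two obvious invariants, its boundary and its exterior, and one would like to know how far they go toward determining the disk up to isotopy. (Our isotopies may move the boundary.) Hitt and Sumners asked whether one exterior can belong to infinitely many disks~\cite{HS}. Plotnick~\cite{Plo} and Suciu~\cite{Suc} found such families in higher dimensions. Abe and Tange found one in $B^4$, whose members have different boundaries~\cite{AT22}. Meier and Zupan then proposed fixing both invariants.

\begin{question}[\cite{MZ25}]
Can infinitely many non-isotopic disks in $B^4$ share both their boundary and their exterior?
\end{question}

Fix coprime integers $p>q>1$, and let $Q=T_{p,q}\#\overline T_{p,q}$ be the corresponding \emph{generalized square knot}. The purpose of this paper is to give a short proof of their answer.

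\begin{theorem}[{\cite[Theorem~1.3]{MZ25}}]\label{thm:main}
There is an infinite family of fibered, homotopy-ribbon disks in $B^4$ with boundary $Q$ such that no two are isotopic and all have diffeomorphic exteriors. If $q=2$, infinitely many members of the family are ribbon.
\end{theorem}

We divide the proof into three more precise statements. Let $E$ be the exterior of $T_{p,q}$ and let $I=[-1,1]$. Call a reduced fraction $d/e$ \emph{admissible} if $d$ is positive and odd and $e$ is even; we include $1/0=\infty$. In Section~\ref{sec:disks} we construct a disk $\Delta_r$ for each admissible $r$.

\begin{theorem}\label{thm:disks}
Each $\Delta_r$ is a fibered, homotopy-ribbon disk in the standard $4$--ball, with boundary $Q$ and exterior $E\times I$.
\end{theorem}

\begin{theorem}\label{thm:class}
The disks $\Delta_{d/e}$ and $\Delta_{d'/e'}$ are isotopic if and only if $d'=d$ and $e'\equiv\pm e\pmod d$.
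\end{theorem}

\begin{theorem}\label{thm:ribbon}
If $q=2$ and $2e\equiv\pm1\pmod d$, then $\Delta_{d/e}$ is ribbon.
\end{theorem}

Theorem~\ref{thm:main} follows by choosing, for each odd $d>0$, an even $e$ with $2e\equiv1\pmod d$.

The disks are those of Meier and Zupan under different names. Their disk $D_{c/d}$, with $c$ even, is our $\Delta_{d/e}$ with $ce\equiv1\pmod d$; see Proposition~\ref{prop:same}. Since $c$ is even and $d$ is odd, Theorem~\ref{thm:class} says that the members of their family isotopic to $D_{c/d}$ are exactly the disks $D_{\pm(c+2nd)/d}$ with $n\in\Z$. This is their classification~\cite[Theorem~1.5]{MZ25}. Likewise, Theorem~\ref{thm:ribbon} is~\cite[Theorem~1.6]{MZ25}.

The proof in~\cite{MZ25} has three parts. The existence of the disks in the standard $B^4$ and their classification rel boundary come from the earlier paper~\cite{MZ22}. The passage from there to isotopy requires a study of the symmetry group of $(S^3,Q)$. Ribbonness is deduced from a theorem, quoted from separate work, that certain links in the fiber of $Q$ have unknotted components. Meier and Miller later distinguished the disks rel boundary by the kernels of maps on fundamental groups, and they too pass to isotopy through the symmetry group~\cite{MM}.

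We use none of these results. They are replaced by three observations.
\begin{enumerate}
\item The $4$--manifold containing $\Delta_r$, capped off with a ball, has a circle action. The Euclidean algorithm on the weights shows that it is $S^4$.
\item The meridian of $\Delta_r$ is an explicit word in $\Z_p*\Z_q$. Its length and its number of sign changes form a complete isotopy invariant.
\item Under the hypotheses of Theorem~\ref{thm:ribbon}, the same word is part of a basis for the fundamental group of a genus two handlebody. This cancels a $1$--handle and exhibits a ribbon disk.
\end{enumerate}

Several of the ideas have earlier sources. The pillowcase and the lifts of its diffeomorphisms come from~\cite{MZ22}, which builds on Scharlemann's study of the square knot~\cite{Sch}. The circle action on $E\times I$ and its quotient orbifold are used in~\cite{MM}. The recognition of $S^4$ in~(1) is a case of a theorem of Pao~\cite{Pao}, and we include his argument; what seems to be new is that it applies to these manifolds. Distinguishing disks with a common exterior by their meridians is the method of~\cite{Plo,Suc}. Inequivalent normal generators of torus knot groups, including elements like those in~(3), appear in work of Silver, Whitten, and Williams~\cite{SWW}.

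We do not reprove the theorem of~\cite{MZ22} that every fibered, homotopy-ribbon disk for $Q$ is some $D_{c/d}$, and we do not need it. Nor do we treat the further ribbon disks for $T_{3,2}\#\overline T_{3,2}$ that come from~\cite[Proposition~1.7]{MZ25} and from recent work of Diao~\cite{Dia}.

\section{The disks $\Delta_r$ and some background}\label{sec:disks}

We work smoothly and round corners without comment, equivariantly when there is a circle action.

\subsection{Definitions and classical results}

A properly embedded disk $D\subset B^4$ is \emph{ribbon} if it is isotopic to one on which the radius has no interior local maxima. It is \emph{homotopy-ribbon} if $\pi_1(S^3\setminus\partial D)\to\pi_1(B^4\setminus D)$ is onto. It is \emph{fibered} if the projection $D\times S^1\to S^1$ on the frontier of a tubular neighborhood extends to a fibration of the exterior. We use five classical theorems.
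\begin{itemize}
\item (Cerf~\cite{Cer}) Every orientation-preserving diffeomorphism of $S^3$ is isotopic to the identity.
\item (Palais~\cite{Pal}) The closure of the complement of a smoothly embedded $4$--ball in $S^4$ is diffeomorphic to $B^4$.
\item (Laudenbach--Po\'enaru~\cite{LP}) Every diffeomorphism of $\#^k(S^1\times S^2)$ extends over $\natural^k(S^1\times B^3)$.
\item (Gabai~\cite{Gab}) The only knot in $S^3$ with a surgery to $S^1\times S^2$ is the unknot.
\item (Whitehead~\cite{Whi}, Zieschang~\cite{Zie}) If a simple closed curve on the boundary of a handlebody represents a member of a free basis of its fundamental group, then it meets some meridian disk transversely in one point.
\end{itemize}
The last two are needed only in Section~\ref{sec:ribbon}. The following lemma is well known; compare~\cite[Lemma~2.2]{JZ}.

\begin{lemma}\label{lem:iso}
If an orientation-preserving diffeomorphism $\psi$ of $B^4$ takes a disk $D$ to $D'$, then $D$ and $D'$ are isotopic.
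\end{lemma}

\begin{proof}
By Cerf's theorem, $\psi$ is isotopic to a diffeomorphism supported in the interior of $B^4$. Conjugating by an isotopy that shrinks the support, we reach a diffeomorphism $\psi'$ supported in a ball that misses $D$. Then $\psi\circ(\psi')^{-1}$ is isotopic to the identity and takes $D$ to $D'$.
\end{proof}

\subsection{The construction of the disks $\Delta_r$}

Let $S^1$ act on $S^3\subset\C^2$ by $t\cdot(z,w)=(t^pz,t^qw)$. The knot $T=T_{p,q}$ is the orbit $\{z^q=w^p\}$. For small $\varepsilon>0$, put
\[
E=\{(z,w)\in S^3:|z^q-w^p|\geq\varepsilon\},\qquad
\theta(z,w)=\frac{z^q-w^p}{|z^q-w^p|}.
\]
The action of $t$ multiplies $\theta$ by $t^{pq}$, so $\theta\colon E\to S^1$ is a fibration. The orbit space $O=E/S^1$ is a disk with cone points of orders $p$ and $q$.

Let $X=E\times I$ and $Y=\partial X$. Both inherit the action and the fibration $\theta$. The orbit space $X/S^1=O\times I$ is a ball with two singular arcs, and its boundary $S=Y/S^1$ is a sphere with four cone points.

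Draw $O$ with its cone points on a diameter $\ell$. The circle $\partial(\ell\times I)$ cuts $S$ into two squares, the \emph{front} and the \emph{back}, whose corners are the cone points. Thus $S$ is a pillowcase, and we identify it with the quotient of $\R^2$ by the maps $v\mapsto\pm v+v_0$, $v_0\in2\Z^2$. We do so in such a way that $[0,1]^2$ maps to the front, its bottom edge joins the two points of order $p$, and its top edge joins the two points of order $q$.

A line of slope $r\in\mathbb Q\cup\{\infty\}$ that misses $\Z^2$ projects to a simple closed curve $\lambda_r\subset S$. Up to isotopy, $\lambda_\infty=\partial O\times\{0\}$ and $\lambda_0=\partial(\alpha\times I)$, where $\alpha\subset O$ is an arc separating the cone points.

\begin{lemma}\label{lem:lift}
Let $N$ be $X$ or $Y$, and let $g$ be an orientation-preserving diffeomorphism of $N/S^1$ that is the identity near the singular set. Then $g$ lifts to an orientation-preserving, equivariant diffeomorphism $f$ of $N$ with $\theta\circ f=\theta$.
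\end{lemma}

\begin{proof}
Let $F=\theta^{-1}(1)\subset N$. Then $N=(F\times S^1)/\Z_{pq}$, and $F\to N/S^1$ is a cyclic branched covering with group $\Z_{pq}$. The first homology of the complement of the singular set is generated by small loops around that set, so $g$ acts trivially on it. Hence $g$ has a lift $\tilde g\colon F\to F$ that commutes with $\Z_{pq}$. The lift is smooth, since it is a deck transformation near each branch point. Set $f(t\cdot u)=t\cdot\tilde g(u)$ for $u\in F$.
\end{proof}

Let $r=d/e$ be admissible. Choose an even integer $c$ with $ce\equiv1\pmod d$, and consider
\begin{equation}\label{eq:matrix}
\begin{pmatrix}(1-ce)/d&e\\-c&d\end{pmatrix}\in SL_2(\Z).
\end{equation}
This matrix is the identity mod $2$, so it induces a homeomorphism of $S$ that fixes each cone point. It takes $\lambda_\infty$ to $\lambda_r$ and $\lambda_{c/d}$ to $\lambda_0$. Isotope it to be the identity near the cone points, and let $f_r\colon Y\to Y$ be a lift given by Lemma~\ref{lem:lift}.

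Let $\Tt_r\subset Y$ be the torus lying over $\lambda_r$. Let $\mu\subset\Tt_\infty=\partial E\times\{0\}$ be a meridian of $T$ that meets each fiber of $\theta$ once, transversely. Put $\mu_r=f_r(\mu)\subset\Tt_r$. Up to isotopy,
\begin{equation}\tag{$*$}\label{eq:char}
\parbox{0.8\textwidth}{$\mu_r$ is the only simple closed curve on $\Tt_r$ that has degree $\pm1$ over $\lambda_r$ and degree $\pm1$ under $\theta$.}
\end{equation}
Indeed, two curves of degree $1$ over $\lambda_r$ differ by a multiple of an orbit, and an orbit has $\theta$--degree $pq>2$.

Let $B_r$ be the result of attaching a $2$--handle $h$ to $X$ along $\mu_r$, with the framing given by $\Tt_r$. We define $\Delta_r\subset B_r$ to be the cocore of $h$. By construction, $\Delta_r$ has exterior $X$ and meridian $\mu_r$.

\begin{proposition}\label{prop:basic}
The disk $\Delta_r\subset B_r$ is fibered and homotopy-ribbon, and $\partial(B_r,\Delta_r)\cong(S^3,Q)$.
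\end{proposition}

\begin{proof}
Attaching a $3$--dimensional $2$--handle to $E$ along a meridian gives a ball in which the cocore is an arc knotted as $T$. The pair $(B_\infty,\Delta_\infty)$ is the product of this ball and arc with $I$. So $B_\infty\cong B^4$, and the boundary of the pair is $(S^3,Q)$. Since $f_r$ takes the framed curve $\mu$ to the framed curve $\mu_r$, it induces an orientation-preserving diffeomorphism $\partial(B_\infty,\Delta_\infty)\to\partial(B_r,\Delta_r)$.

The curve $\mu_r$ meets each fiber of $\theta$ once, transversely, so $\theta$ fibers $\Delta_r$. Finally, both maps in $\pi_1(S^3\setminus Q)\to\pi_1(Y)\to\pi_1(X)$ are onto: the first because $Y$ is a Dehn filling of the exterior of $Q$, and the second because $Y$ contains $E\times\{1\}$.
\end{proof}

\subsection{Comparison with the disks $D_{c/d}$}

This subsection serves only to translate our statements into those of~\cite{MZ25}.

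In our notation, the definition of $D_{c/d}$ in~\cite[Section~2.2]{MZ25} reads as follows. The manifold $Y$ is $0$--surgery on $Q$, with dual knot $\mu$. Let $\Ll_{c/d}$ be the preimage of $\lambda_{c/d}$ in the closed fiber $Y\cap\theta^{-1}(1)$. Form $X_{c/d}$ from a collar of $Y$ by attaching $2$--handles along $\Ll_{c/d}$, framed by the fiber, and capping off with $3$--handles and a $4$--handle. Then $D_{c/d}$ is the cocore of $h$, attached to $X_{c/d}$ along $\mu$.

\begin{proposition}\label{prop:same}
If $ce\equiv1\pmod d$, then there is an orientation-preserving diffeomorphism $(X_{c/d}\cup h,D_{c/d})\cong(B_{d/e},\Delta_{d/e})$.
\end{proposition}

\begin{proof}
The annulus in $E$ over $\alpha$ cuts $E$ into two solid tori, and it meets $\theta^{-1}(1)$ in $pq$ spanning arcs. The exterior of these arcs is a handlebody, since it consists of two solid tori glued along disks. Multiplying by $I$, we see that $\Ll_0$ bounds disks in $X$ that induce its framing and have exterior $\natural^k(S^1\times B^3)$ for some $k$. Thus $X_0=X$.

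The map $f_{d/e}$ obtained from~\eqref{eq:matrix} preserves the fiber and takes $\Ll_{c/d}$ to $\Ll_0$. It therefore extends over the $2$--handles and, by Laudenbach--Po\'enaru, to a diffeomorphism $X_{c/d}\to X$. It takes $\mu$ to $\mu_{d/e}$ as framed curves.
\end{proof}

\section{The $4$--manifolds $B_r$}\label{sec:balls}

In this section we prove Theorem~\ref{thm:disks} by showing that $B_r\cong B^4$.

Let $m>n\geq1$ be coprime. We say that a smooth circle action on a closed, oriented $4$--manifold has \emph{type $(m,n)$} if the following conditions hold.
\begin{enumerate}
\item The orbit space is homeomorphic to $S^3$.
\item There are exactly two fixed points, each with weights $\pm m$ and $\pm n$.
\item For each $k\in\{m,n\}$ with $k>1$, the fixed set of $\Z_k$ is a $2$--sphere $\Sigma_k$, and the action is free away from these spheres.
\end{enumerate}
The next proposition and the replacement trick that proves it are due to Pao~\cite{Pao}.

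\begin{proposition}\label{prop:pao}
If $M$ has an action of type $(m,n)$ and $H_2(M)=0$, then $M$ is diffeomorphic to $S^4$.
\end{proposition}

\begin{proof}
Write $S^2=\C\cup\{\infty\}$. For $k\neq0$ coprime to $n$, let $A_k$ be the action
\[
t\cdot(\xi,w)=(t^k\xi,t^nw)
\]
on $S^2\times D^2$. Its orbit space is a $3$--ball: it is the product of a square (with coordinates $|\xi|$ and $|w|$) and a circle, with the circles collapsed over three sides of the square.

An invariant tubular neighborhood $N$ of $\Sigma_m$ is $S^2\times D^2$ with the action $A_m$. To see this, note that the normal bundle is equivariantly a product over each hemisphere, with weights $n_0,n_\infty\in\{\pm n\}$. The clutching function satisfies $\kappa(t^m\xi)=t^{n_0-n_\infty}\kappa(\xi)$, and it has degree zero because $H_2(M)=0$. So $n_0=n_\infty$ and $\kappa$ is constant.

Let $M'=\overline{M\setminus N}$. Then $M'/S^1$ is the closed complement of a collared $3$--ball in $S^3$, so it too is a $3$--ball. We now induct on $m+n$.

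If $n=1$, the action on $M'$ is free, so $M'\cong S^1\times B^3$. Hence $M=(S^2\times D^2)\cup(S^1\times B^3)$, and this is $S^4$ by Laudenbach--Po\'enaru.

Suppose $n>1$. Near $\partial N$, define $\Phi(\xi,w)=\big((w/|w|)^2\xi,\,w\big)$. Since $\pi_1(SO(3))=\Z_2$, the map $\Phi$ extends to a diffeomorphism of $N$. Near $\partial N$, substitution gives
\[
\Phi\circ A_{m-2n}(t)\circ\Phi^{-1}=A_m(t).
\]
We may therefore keep the action on $M'$ and replace the action on $N$ by $\Phi A_{m-2n}\Phi^{-1}$. Here $m-2n$ is coprime to $n$, so it is nonzero.

The new orbit space is again a union of two $3$--balls. The fixed set of $\Z_n$ is again an annulus in $M'$ together with two disks in $N$. The only other points with nontrivial stabilizer lie on the sphere $\Phi(S^2\times\{0\})$, which is rotated with weight $m-2n$. So the new action has type $(|m-2n|,n)$, up to the order of the entries. Since $|m-2n|<m$, induction finishes the proof.
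\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disks}]
The action $t\cdot(z,w)=(t^pz,t^qw)$ on $B^4\subset\C^2$ induces an action of type $(p,q)$ on $S^4=\partial(B^4\times I)$. This sphere contains $X=E\times I$ as an invariant subset. Let $Z=\overline{S^4\setminus X}$, and reglue:
\[
M_r=X\cup_{f_r}Z.
\]
Since $f_r$ is equivariant, $M_r$ has a smooth circle action, and this action again has type $(p,q)$. Indeed, its orbit space is the union of the $3$--balls $X/S^1$ and $Z/S^1$, both fixed points lie in $Z$, and the fixed set of $\Z_p$ (or $\Z_q$) is an annulus in $X$ together with two disks in $Z$.

The product description of $B_\infty=X\cup h$ places it in $S^3\times I\subset S^4$. Its closed complement $B'$ is a $4$--ball, and $Z=h\cup B'$. In $M_r$, the handle $h$ is attached to $X$ along $f_r(\mu)=\mu_r$. Hence $M_r=B_r\cup B'$.

The manifold $X$ has the homology of a circle and $\mu_r$ generates $H_1(X)$, so $B_r$ is acyclic and $H_2(M_r)=0$. By Proposition~\ref{prop:pao}, $M_r\cong S^4$, and by Palais's theorem, $B_r\cong B^4$. The remaining assertions are in Proposition~\ref{prop:basic}.
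\end{proof}

From now on we identify $B_r$ with $B^4$ by an orientation-preserving diffeomorphism taking $\partial\Delta_r$ to $Q$. By Lemma~\ref{lem:iso}, the isotopy class of $\Delta_r$ does not depend on this choice.

\section{The proof of Theorem~\ref{thm:class}}\label{sec:class}

We first write down the meridian of $\Delta_r$. The two outer segments of $\ell$, multiplied by $I$, are disks in $O\times I$ that join the singular arcs to the bottom and top edges of $S$. The complement of the singular arcs has free fundamental group, with generators $x$ and $y$ that cross these two disks from back to front. The center of $\pi_1(X)$ is generated by a free orbit, and the quotient by the center is the orbifold group
\[
G=\pi_1^{\mathrm{orb}}(O\times I)=\langle x,y\mid x^p,y^q\rangle=\Z_p*\Z_q.
\]
The image of $\mu_r$ in $G$ is represented by $\lambda_r$. The following computation is the familiar one for the relator of a $2$--bridge knot group.

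\begin{lemma}\label{lem:word}
Let $d/e$ be admissible and let $J=\{0,1,\dots,(d-1)/2\}\subset\Z_d$. In the free group on $x$ and $y$, the curve $\lambda_{d/e}$ represents a word
\[
W_{d/e}=\prod_{k=0}^{d-1}x^{\epsilon_k}y^{\pm1},\qquad\text{where}\quad
\epsilon_k=\begin{cases}+1&\text{if }ke\in J,\\-1&\text{if }ke\notin J.\end{cases}
\]
\end{lemma}

\begin{proof}
In coordinates $(u,v)$ on $\R^2$, follow the line $du-ev=1/2$ from height $0$ to height $2d$. This traverses $\lambda_{d/e}$ once, crossing the bottom edge at even heights and the top edge at odd heights. At height $2k$ we have $u=(2ke+\frac12)/d$. The curve enters the front there exactly when $\lfloor u\rfloor$ is even, that is, when $ke\in J$.
\end{proof}

A conjugacy class in $G$ that does not meet either factor is represented by an alternating word $x^{i_1}y^{j_1}\cdots x^{i_s}y^{j_s}$ with all syllables nontrivial, and this word is unique up to cyclic permutation. Call $s$ the \emph{length} of the class. Call the number of $k\in\Z_s$ with $x^{i_k}\neq x^{i_{k+1}}$ its \emph{number of changes}.

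\begin{lemma}\label{lem:aut}
The length and the number of changes are preserved by inversion and by all automorphisms of $G$.
\end{lemma}

\begin{proof}
This is clear for inversion and for automorphisms of the form $x\mapsto x^i$, $y\mapsto y^j$. Up to conjugation there are no other automorphisms, a fact that goes back to Schreier~\cite{Schr}. We recall why.

Let $\phi$ be an automorphism. Elements of finite order are conjugate into a factor, and $p$ and $q$ are coprime. So after a conjugation we have $\phi(x)=x^i$ and $\phi(y)=\gamma y^j\gamma^{-1}$, where the reduced word $\gamma$ either is empty or begins with a power of $y$ and ends with a power of $x$. In the second case, no cancellation occurs in an alternating product of nontrivial powers of $\phi(x)$ and $\phi(y)$. Then $y$ is not in the image of $\phi$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
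The word $W_{d/e}$ has length $d$. Since $p>2$, we have $x\neq x^{-1}$ in $G$. As $k$ runs through $\Z_d$, so does $j=ke$. So the number of changes of $W_{d/e}$ is the number of $j\in\Z_d$ for which exactly one of $j$ and $j+e$ lies in $J$. The set $J$ and its complement are intervals with at least $(d-1)/2$ elements each. The number of changes is therefore twice the distance from $e$ to $d\Z$.

An isotopy from $\Delta_{d/e}$ to $\Delta_{d'/e'}$ induces an automorphism of $\pi_1(X)$ that takes $\mu_{d/e}$ to a conjugate of $\mu_{d'/e'}^{\pm1}$. This automorphism descends to $G$, the quotient by the center. By Lemma~\ref{lem:aut}, we have $d'=d$, and $e$ and $e'$ have the same distance to $d\Z$. Hence $e'\equiv\pm e\pmod d$.

Conversely, suppose $d'=d$ and $e'\equiv\pm e\pmod d$. Since $e$ and $e'$ are even and $d$ is odd, the congruence holds mod $2d$. By Lemma~\ref{lem:iso}, it is enough to find orientation-preserving diffeomorphisms of $X$ that take the framed curve $\mu_{d/e}$ to $\mu_{d/(e+2d)}$ and to $\mu_{d/(-e)}$, up to isotopy.

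For the first, give $O\times I$ a full twist along the disk $\alpha\times I$. On $S$ this is a Dehn twist about $\lambda_0$, which for one direction of twisting takes $\lambda_{d/e}$ to $\lambda_{d/(e+2d)}$. Lift the twist to $X$ by Lemma~\ref{lem:lift}.

For the second, use $(z,w)\mapsto(\bar z,\bar w)$ on $E$ and the identity on $I$. This preserves the orientation of $X$, reverses orbits, and takes $\theta$ to $\bar\theta$. On $O$ it reverses orientation and fixes both cone points, so it is isotopic to the reflection in $\ell$. It therefore exchanges the front and back of $S$ and takes $\lambda_{d/e}$ to $\lambda_{d/(-e)}$.

Each map takes $\Tt_{d/e}$ to the required torus, up to isotopy. By~\eqref{eq:char}, it takes $\mu_{d/e}$ to the required framed curve.
\end{proof}

\section{Ribbon disks among the $\Delta_r$}\label{sec:ribbon}

Our criterion for ribbonness is a variant of the combination of~\cite[Proposition~3.2]{GST} and~\cite[Lemma~5.1]{AT16} that is used in~\cite{MZ25}.

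\begin{lemma}\label{lem:ribbon}
Suppose $B^4=V\cup h'$, where $V\cong S^1\times B^3$ and $h'$ is a $2$--handle. Let $D\subset V$ be a boundary-parallel disk that misses the attaching region of $h'$. Then $D$ is ribbon in $B^4$.
\end{lemma}

\begin{proof}
Let $C$ be the cocore of $h'$. Surgery on $\partial C\subset S^3$ gives $\partial V=S^1\times S^2$, so $\partial C$ is unknotted by Gabai's theorem. The exterior of $C$ is $S^1\times B^3$, and by Laudenbach--Po\'enaru the way it is glued in does not matter. We may therefore assume that $C$ is the standard disk, whose only critical point is a minimum.

The boundary of $V$ is the union of the exterior of $\partial C$ and the solid torus $C\times S^1$. The disk $D$ is parallel to a disk $D'\subset\partial V$. By transversality to the core of the solid torus, we may assume that $D'$ meets $C\times S^1$ in finitely many disks $C\times\{\mathrm{pt}\}$. If there are none, then $D$ is a trivial disk.

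Otherwise, $D'$ is the union of these parallel copies of $C$ and a connected planar surface $R\subset S^3$. For small $\delta>0$, choose a Morse function $R\to[0,\delta]$ that is $0$ on $\partial D$, is $\delta$ on the rest of $\partial R$, and has only saddles. Push $R$ into $B^4$ to the depth given by this function, and cap it with the parts of the copies of $C$ that lie at depth at least $\delta$. The result is isotopic to $D$ and has only saddles and minima.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ribbon}]
Let $q=2$, $r=d/e$, and $d=2n+1$. By Theorem~\ref{thm:class}, we may assume that $2e\equiv1\pmod d$, so that $e\equiv n+1$. For $0\leq k\leq2n$, we then have $ke\in J$ exactly when $k$ is even. Lemma~\ref{lem:word} gives
\begin{equation}\label{eq:word}
W_r=(xyx^{-1}y)^n\,xy\quad\text{in}\quad\langle x,y\mid y^2\rangle.
\end{equation}

The knot $T$ is a closed $2$--braid about the axis $A=\{w=0\}$. Let
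\[
P=E\cap\{w\in[0,1]\},\qquad H=E\cap\{\operatorname{Re}w\geq0\}.
\]
Then $P$ is a pair of pants bounded by $A$ and two meridians of $T$, and $H\cong P\times[-1,1]$ with $P=P\times\{0\}$. The rest of $E$ is the exterior of a trivial $2$--string tangle, so $E$ is obtained from $H$ by attaching one $2$--handle along $\{\operatorname{Re}w=0\}$. Let $U=P\times I$, a handlebody of genus two. Multiplying by $I$, we get
\[
X=(H\times I)\cup h',\qquad H\times I\cong U\times[-1,1],
\]
where $h'$ is a $2$--handle.

We claim that $\mu_r$ can be taken to lie in $\partial U\setminus(A\times I)$, where it represents a member of a free basis of $\pi_1(U)$.

Each orbit in $X\setminus(A\times I)$ meets $U$ in a single orbit of the involution $t=-1$. So $U\setminus(A\times I)$ is a double cover of the complement in $O\times I$ of the arc of order $p$, branched along the arc of order $2$. This identifies $\pi_1(U)$ with a subgroup of index two in $\langle x,y\mid y^2\rangle$. The subgroup does not contain the torsion element $y$. It does contain $xy$, because $\lambda_\infty$ lifts to the two meridians in $\partial P$. Hence it consists of the words with an even number of letters, and it is free on
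\[
a=xy\qquad\text{and}\qquad b=yx.
\]
These elements represent the two lifts of $\lambda_\infty$. The involution exchanges the lifts and preserves $\theta$, so $a$ and $b$ have the same $\theta$--degree, namely $\pm1$.

Now~\eqref{eq:word} reads $W_r=(ab^{-1})^na$. Thus $\lambda_r$ lifts to a simple closed curve in $\partial U\cap\Tt_r$ that represents $(ab^{-1})^na$. This curve has $\theta$--degree $\pm1$, so it is $\mu_r$ by~\eqref{eq:char}. Since $\{ab^{-1},(ab^{-1})^na\}$ is a basis of $\pi_1(U)$, the claim is proved.

By the theorem of Whitehead and Zieschang, $\mu_r$ meets a meridian disk of $U$ once. So $U$ is a boundary sum of two solid tori, with $\mu_r$ a longitude of the first. It follows that
\[
H\times I\cong(S^1\times B^3)\,\natural\,(S^1\times B^3),
\]
with $\mu_r=S^1\times\{\mathrm{pt}\}$ in the first summand. Attaching $h$ turns that summand into a $4$--ball in which the cocore of $h$ is the standard disk. Therefore $V=(H\times I)\cup h$ is diffeomorphic to $S^1\times B^3$, and $\Delta_r$ is boundary-parallel in $V$. Since $w>0$ along $\mu_r$, the handles $h$ and $h'$ are disjoint. Lemma~\ref{lem:ribbon}, applied to $B_r=V\cup h'$, shows that $\Delta_r$ is ribbon.
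\end{proof}

\end{document}
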